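\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\emp}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Large Homomorphism Spaces by Frobenius Reciprocity]
{Large Homomorphism Spaces between Specht Modules by Frobenius Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic $p>k(k+1)/2+1$, Dodge found Specht modules
$S^\gamma$ and $S^\epsilon$ for which $\Hom(S^\gamma,S^\epsilon)$ has dimension
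exactly $k$. We give a short proof of this theorem, and so of its analogue for
Weyl modules. The proof uses Frobenius reciprocity and classical properties of
Specht modules in place of the structure theory of Rouquier blocks. With one
more lemma it produces every dimension $k$ in every odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The first homomorphism spaces of dimension greater than one between Specht
modules in odd characteristic are due to Dodge \cite{Dodge}. For each $k$ and
each prime $p>k(k+1)/2+1$ he gave two partitions in a Rouquier block for which
the dimension is exactly $k$. His proof starts from the radical series of the
Specht modules and the Ext-quiver of the block. These were computed by Chuang
and Tan \cite{CT}, using the Morita equivalence of Chuang and Kessar \cite{CK}
and the representation theory of wreath products. Lyle \cite{Lyle} then
constructed spaces of dimension at least two by calculating with semistandard
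homomorphisms, and deduced from row and column removal that the dimensions are
unbounded for fixed $p$. Her argument gives lower bounds, for other partitions,
and she remarked that in small characteristic she knew of no space of dimension
three. Further spaces of dimension at least two were found by Maliakas and
Stergiopoulou \cite{MS}.

We prove Dodge's theorem, with his partitions and the exact dimension, without
quoting any result about Rouquier blocks. Beyond textbook material we need
three general theorems from the 1970s: the filtrations of James and Peel,
Carter's irreducibility criterion, and James's regularization theorem. The idea
is to compare $S^\epsilon$ with an induced module $Z$. The dimension of
$\Hom(S^\gamma,Z)$ counts the $k+1$ addable nodes of a partition, and Frobenius
reciprocity shows that the dimension of $\Hom(S^\gamma,S^\epsilon)$ is one less.
Inducing and restricting by one copy of $\Sigma_p$ at a time is a device
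borrowed from \cite{CK,CT}. Dodge's theorem is contained in
Theorem~\ref{main}, after which we remove the bound on $p$.

\section{Preliminaries}

Throughout, $F$ is a field of odd characteristic $p$. We follow \cite{James}
for the Specht modules $S^\lambda$ of $F\Sigma_n$, and identify a partition with
its Young diagram. When $\lambda$ is $p$-regular, $S^\lambda$ has an irreducible
head $D^\lambda$. The $D^\lambda$ are self-dual and absolutely irreducible, and
they list the irreducible modules without repetition \cite[11.5]{James}. Writing
$\lambda'$ for the conjugate partition, we have \cite[8.15]{James}
\begin{equation}\label{dual}
 (S^\lambda)^*\cong S^{\lambda'}\otimes\sgn .
\end{equation}
Two Specht modules of $F\Sigma_n$ lie in the same block exactly when their
partitions have the same $p$-core \cite[6.1.21]{JK}. The outer tensor product is
written $\boxtimes$.

We use the $p$-abacus \cite[2.7]{JK}. For $0\le i<p$ and $r\geq0$, position
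$i+pr$ lies on \emph{runner} $i$ at \emph{level} $r$. A display of $\lambda$
with $N$ beads has them in the positions $\lambda_a-a+N$, and the other
positions are \emph{gaps}. Give the node in row $a$ and column $c$ the
\emph{label} $y=c-a+N$, and call $y\bmod p$ its \emph{residue}. Recall the
following.
\begin{enumerate}
\item Adding this node moves a bead from position $y-1$ to position $y$. Before
the move, exactly $c-1$ gaps precede position $y$.
\item Adding a rim hook of length $p$ moves a bead from some position $x$ to
$x+p$. The new nodes have labels $x+1,\dots,x+p$, so there is one of each
residue.
\item The hook lengths in a row are the distances from the corresponding bead
to the gaps preceding it.
\end{enumerate}

Fix $w\geq2$. As in \cite{Dodge}, let $\rho$ be the $p$-core with
\[
 b_i=w+i(w-1)
\]
beads on runner $i$, and for $v\le w$ let $\Lambda(\rho,v)$ be the set of
partitions of $|\rho|+pv$ with $p$-core $\rho$. Let $B_v$ be the corresponding
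block. The $p$-quotient $\bar\lambda=(\lambda^0,\dots,\lambda^{p-1})$ of
$\lambda\in\Lambda(\rho,v)$ is defined by requiring the beads on runner $i$ to
lie at the levels $\lambda^i_s-s+b_i$, for $1\le s\le b_i$. Thus
$\sum_i|\lambda^i|=v$, and
\begin{equation}\label{levels}
 \begin{gathered}
 \text{on runner $i$, every gap has level at least $b_i-|\lambda^i|$,}\\
 \text{and every bead has level less than $b_i+|\lambda^i|$.}
 \end{gathered}
\end{equation}
We write $[\alpha,\beta]$ for the partition with $p$-core $\rho$ and
$p$-quotient $(\alpha,\beta,\emp,\dots,\emp)$.

\section{Specht Filtrations}

We begin with the characteristic-free form of the Littlewood--Richardson rule.
Here $c(\lambda;\mu,\nu)$ is a Littlewood--Richardson coefficient and
$S^{\lambda/\mu}$ is a skew Specht module. For the order of the factors in (b),
see also \cite[\S2.3]{KW}.

\begin{theorem}[James and Peel \cite{JP}]\label{JamesPeel}\leavevmode
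\begin{enumerate}
\item[(a)] For $\mu\vdash m$ and $\nu\vdash l$, the module induced from
$S^\mu\boxtimes S^\nu$ to $\Sigma_{m+l}$ has a filtration by Specht modules in
which $S^\lambda$ occurs $c(\lambda;\mu,\nu)$ times.
\item[(b)] For $\lambda\vdash m+l$, the restriction of $S^\lambda$ to
$\Sigma_m\times\Sigma_l$ has a filtration with one factor
$S^\mu\boxtimes S^{\lambda/\mu}$ for each $\mu\vdash m$ contained in $\lambda$.
The top factor is the one with $\mu'$ lexicographically least.
\end{enumerate}
\end{theorem}

In our blocks only hooks occur as skew diagrams. This observation is due to
Chuang and Kessar \cite[Lemma 4]{CK}; we include a proof.

\begin{lemma}\label{hook}
Let $\mu\in\Lambda(\rho,v-1)$ and $\lambda\in\Lambda(\rho,v)$, where $v\le w$.
Then $\mu\subset\lambda$ if and only if $\bar\lambda$ is obtained from $\bar\mu$
by adding a node to some $\mu^j$. In that case $\lambda/\mu$ is a translate of
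the hook $(j+1,1^{p-1-j})$.
\end{lemma}

\begin{proof}
Adding a node to $\mu^j$ adds a rim hook to $\mu$. Conversely, suppose that
$\mu\subset\lambda$. An addable node of $\mu$ of residue $i\neq0$ would give a
bead on runner $i-1$ and a gap on runner $i$ at the same level. By
\eqref{levels} this requires $|\mu^{i-1}|+|\mu^i|>b_i-b_{i-1}=w-1$, which is
impossible. So all addable nodes of $\mu$ have residue $0$.

Both partitions are built from $\rho$ by adding rim hooks of length $p$, so
$\lambda/\mu$ has one node of each residue. It therefore contains just one
addable node of $\mu$, and so is a translate of a Young diagram with that node
as its corner. This diagram is a hook, since its residues are distinct. Hence
$\lambda$ is obtained from $\mu$ by moving one bead to the next level. If the
hook has arm length $j$, its largest label has residue $j$, so the bead lies on
runner $j$.
\end{proof}

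Put $n=|\rho|+pw$, and let $H_j$ be the $F\Sigma_p$-module
$S^{(j+1,1^{p-1-j})}$. For a $B_w$-module $M$, let $M\down$ be the component in
$B_{w-1}\otimes F\Sigma_p$ of its restriction to $\Sigma_{n-p}\times\Sigma_p$.
For a $B_{w-1}\otimes F\Sigma_p$-module $X$, let $X\up$ be the component in
$B_w$ of the induced module. These functors are exact, and by Frobenius
reciprocity
\[
 \Hom(X\up,M)\cong\Hom(X,M\down),\qquad \Hom(M,X\up)\cong\Hom(M\down,X).
\]
Theorem~\ref{JamesPeel} and Lemma~\ref{hook} give the following branching rule.

\begin{corollary}\label{branch}
Let $\mu\in\Lambda(\rho,w-1)$ and $\lambda\in\Lambda(\rho,w)$.
\begin{enumerate}
\item[(a)] $(S^\mu\boxtimes H_j)\up$ has a filtration with one factor $S^\nu$
for each $\bar\nu$ obtained from $\bar\mu$ by adding a node to $\mu^j$.
\item[(b)] $S^\lambda\down$ has a filtration with one factor
$S^\nu\boxtimes H_j$ for each $j$ and each $\bar\nu$ obtained from
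$\bar\lambda$ by removing a node from $\lambda^j$.
\end{enumerate}
\end{corollary}

\section{Irreducible Specht Modules}

Next we identify the modules $S^{[\alpha,\emp]}$. This takes two classical
results, the first of which is one direction of Carter's criterion.

\begin{theorem}[James and Murphy \cite{JM}]\label{Carter}
Suppose that any two hook lengths in the same column of $\lambda$ have the same
$p$-adic valuation. Then $S^\lambda$ is irreducible.
\end{theorem}

By \eqref{dual} the same holds with rows in place of columns. For the second
result, say that the node in row $a$ and column $c$ lies in \emph{ladder}
$a+(p-1)c$.

\begin{theorem}[James \cite{JamesReg}]\label{reg}
For each partition $\lambda$ there is a unique $p$-regular partition $\lambda^R$
with the same number of nodes as $\lambda$ in every ladder. The module
$D^{\lambda^R}$ is a composition factor of $S^\lambda$, and every composition
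factor $D^\mu$ of $S^\lambda$ has $\mu\unrhd\lambda^R$.
\end{theorem}

The next lemma is known in greater generality: see \cite{Fayers,JLM} for the
irreducible Specht modules in Rouquier blocks, and \cite{Paget} for the
Mullineux map, which accounts for the change of label. The case we need can be
checked directly.

\begin{lemma}\label{simple}
Let $\alpha\vdash w-1$. Then $[\alpha',\emp]^R=[\emp,\alpha]$. If $\alpha$ is a
$p$-core, then $S^{[\alpha',\emp]}\cong D^{[\emp,\alpha]}$.
\end{lemma}

\begin{proof}
By \eqref{levels} the first gap of $[\emp,\alpha]$ is in position $pb_0$, and
runner $0$ is empty from there on. So $p$ consecutive beads never occur after a
gap, which means that $[\emp,\alpha]$ is $p$-regular.

Let $j\in\{0,1\}$. Starting from $\rho$, add $w-1$ nodes one at a time to
component $j$ of the $p$-quotient. The node in row $s$ and column $t$ moves a
bead to level $r=b_j-s+t$. By Lemma~\ref{hook} this adds a hook
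$(j+1,1^{p-1-j})$ whose corner has label $pr$. Before the move, position $pr$ is
preceded by $t-1$ gaps on runner $j$, by none on the later runners, and, if
$j=1$, by $r-b_0$ gaps on runner $0$. So the column $c$ of the corner and its
ladder $L=N+p(c-r)$ are
\begin{equation}\label{corner}
 \begin{aligned}
 c&=t, & L&=N+p(s-b_0) &&\text{if } j=0,\\
 c&=t+r-b_0,\quad & L&=N+p(t-b_0) &&\text{if } j=1.
 \end{aligned}
\end{equation}
In both cases the hook has one node in each of the ladders $L,\dots,L+p-1$.
Conjugation exchanges $s$ and $t$, so $[\alpha',\emp]$ and $[\emp,\alpha]$ have
equally many nodes in every ladder. This proves the first claim.

In $[\alpha',\emp]$, a bead on runner $0$ is preceded only by gaps on runner
$0$, by \eqref{levels}. The hook lengths in its row are thus $p$ times hook
lengths of $\alpha'$, and have valuation $1$ when $\alpha$ is a $p$-core. Any
other bead is preceded by no gap on its own runner, so the hook lengths in its
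row have valuation $0$. Now apply Theorems~\ref{Carter} and~\ref{reg}.
\end{proof}

\section{The Restriction of $S^\gamma$}

Let $\tau\vdash w-1$ have $k$ removable nodes, and hence $k+1$ addable nodes.
Define
\[
 \gamma=[(1),\tau],\qquad \epsilon=[\tau',(1)],\qquad
 U=S^{[\emp,\tau]},\qquad V=S^{[\tau',\emp]}.
\]
There is only one way to add a node to $\emp$, so Corollary~\ref{branch}(a)
gives
\begin{equation}\label{induced}
 S^\gamma\cong(U\boxtimes H_0)\up,\qquad S^\epsilon\cong(V\boxtimes H_1)\up .
\end{equation}
To use reciprocity we must understand $S^\gamma\down$. We start with a
calculation in $F\Sigma_p$.

\begin{lemma}\label{small}
For $i,j\in\{0,1\}$ the space $\Hom(H_i,H_j)$ is one-dimensional, except that
$\Hom(H_0,H_1)=0$. Moreover $\Ext^1(H_1,H_1)=\Ext^1(H_0,H_1)=0$.
\end{lemma}

\begin{proof}
Let $P$ be the natural permutation module of $\Sigma_p$ tensored with
$H_0=\sgn$. It is projective, being induced from $\Sigma_{p-1}$. It is
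uniserial with factors $H_0,D,H_0$, where $D\not\cong H_0$
\cite[5.1]{James}, and $H_1\cong P/H_0$ by \eqref{dual}. So $H_1$ is uniserial
with head $H_0$ and socle $D$, which gives the Hom-spaces. Next,
$\Ext^1(H_1,H_1)$ is a quotient of $\Hom(H_0,H_1)=0$. Finally, $\rad P$ has head
$D$, so $\Hom(\rad P,H_1)$ is spanned by the restriction of the surjection
$P\to H_1$. Hence $\Ext^1(H_0,H_1)=0$.
\end{proof}

\begin{lemma}\label{split}
There is an $F\Sigma_{n-p}$-module $W$ such that
\[
 S^\gamma\down\cong(W\boxtimes H_1)\oplus(U\boxtimes H_0).
\]
\end{lemma}

\begin{proof}
The diagram $\gamma/[\emp,\tau]$ is a column of length $p$ whose top node has
label $pb_0$. No gap of $[\emp,\tau]$ precedes this position, so the diagram
lies in the first column of $\gamma$. By Theorem~\ref{JamesPeel}(b),
$U\boxtimes H_0$ is therefore the top factor of the filtration of
$M=S^\gamma\down$ in Corollary~\ref{branch}(b). So $M/M_1\cong U\boxtimes H_0$
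for a submodule $M_1$ filtered by modules $S^{[(1),\beta]}\boxtimes H_1$.

Regard these as modules for $\Sigma_p$ alone. By the vanishing of $\Ext^1$ in
Lemma~\ref{small}, $M_1$ is a direct sum of copies of $H_1$, and it has a
complement $M_0$ which is a direct sum of copies of $H_0$. Since
$\Hom(H_0,H_1)=0$, the complement consists of all the vectors of $M$ on which
$\Sigma_p$ acts by the sign. So $M_0$ is also stable under $\Sigma_{n-p}$, and
$M_0\cong U\boxtimes H_0$. Put $W=\Hom_{F\Sigma_p}(H_1,M_1)$. Since
$\End(H_1)=F$, evaluation is an isomorphism $W\boxtimes H_1\to M_1$.
\end{proof}

\section{Counting Homomorphisms}

Assume for now that $w\le p$. Every partition of $w-1$ is then a $p$-core, so by
Lemma~\ref{simple} the modules $S^{[\alpha',\emp]}$ with $\alpha\vdash w-1$ are
irreducible and pairwise non-isomorphic, and
\begin{gather}
 V\text{ is the irreducible head of }U,\label{head}\\
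 \Hom(U,S^{[\alpha',\emp]})=0\quad\text{for }\alpha\vdash w-1,\ \alpha\neq\tau.
 \label{zero}
\end{gather}
In particular $\dim\Hom(U,V)=1$. We will compare $S^\epsilon$ with
\[
 Z=(V\boxtimes H_0)\up .
\]

\begin{lemma}\label{addable}
$\dim\Hom(S^\gamma,Z)=k+1$.
\end{lemma}

\begin{proof}
By \eqref{induced} we have $\Hom(S^\gamma,Z)\cong\Hom(U\boxtimes H_0,Z\down)$.
By Corollary~\ref{branch}, $Z\down$ has a filtration with one factor
$S^{[\alpha',\emp]}\boxtimes H_0$ for each way of obtaining a partition $\alpha$
from $\tau$ by adding a node and then removing a node. Exactly $k+1$ of these
ways return to $\tau$. So the dimension is at most $k+1$, by \eqref{head} and
\eqref{zero}.

The surjection $U\to V$ induces a surjection $S^\gamma\to Z$, so the dimension
is at least $\dim\End(Z)$. Specht modules and block idempotents are defined over
the $p$-adic integers, so $Z\cong F\otimes\tilde Z$ for a
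$\mathbb Z_p\Sigma_n$-lattice $\tilde Z$ constructed in the same way. As in
Corollary~\ref{branch}(a), $\mathbb Q_p\otimes\tilde Z$ is a sum of $k+1$
distinct Specht modules. Thus $\End_{\mathbb Z_p\Sigma_n}(\tilde Z)$ is a pure
sublattice of rank $k+1$ in $\End_{\mathbb Z_p}(\tilde Z)$, and reducing it
modulo $p$ gives $\dim\End(Z)\geq k+1$.
\end{proof}

The Hom-space between two outer tensor products is the tensor product of the
Hom-spaces between their factors. So reciprocity and Lemmas~\ref{small}
and~\ref{split} give
\begin{align*}
 \Hom(S^\gamma,S^\epsilon)&\cong\Hom(S^\gamma\down,V\boxtimes H_1)
   \cong\Hom(W,V),\\
 \Hom(S^\gamma,Z)&\cong\Hom(S^\gamma\down,V\boxtimes H_0)
   \cong\Hom(W,V)\oplus\Hom(U,V).
\end{align*}
The second space has dimension $k+1$ and $\Hom(U,V)$ has dimension $1$, so the
first has dimension $k$. We have proved the following.

\begin{theorem}\label{main}
Let $\tau$ be a partition with $k\geq1$ removable nodes, and suppose that
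$w=|\tau|+1\le p$. Let $\gamma,\epsilon\in\Lambda(\rho,w)$ have $p$-quotients
\[
 \bar\gamma=((1),\tau,\emp,\dots,\emp),\qquad
 \bar\epsilon=(\tau',(1),\emp,\dots,\emp).
\]
Then
\[
 \dim\Hom_{F\Sigma_n}(S^\gamma,S^\epsilon)=k.
\]
\end{theorem}

Dodge's theorem is the case $\tau=\tau'=(k,k-1,\dots,1)$ with $w<p$.

\medskip

The bound $w\le p$ entered only through \eqref{head} and \eqref{zero}. By
Lemma~\ref{simple}, the first of these holds whenever $\tau$ is a $p$-core. The
second needs no hypothesis at all.

\begin{lemma}\label{anyw}
Statement \eqref{zero} holds for every $w$ and every $\tau\vdash w-1$.
\end{lemma}

\begin{proof}
If $\nu'$ is $p$-regular, then by \eqref{dual} the socle of $S^\nu$ is the
irreducible module $D(\nu)=D^{\nu'}\otimes\sgn$. Every irreducible module has
this form for a unique $\nu$, and $D(\nu)$ is a composition factor of
$S^\lambda$ only if $\nu\unlhd\lambda$, by \eqref{dual} and
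\cite[12.2]{James}.

For $\alpha\vdash w-1$ write $D^{[\emp,\alpha]}=D(\nu)$, so that
$\nu\in\Lambda(\rho,w-1)$. Theorem~\ref{reg} and Lemma~\ref{simple} give
$\nu\unlhd[\alpha',\emp]$. By \eqref{corner} the diagram $[\alpha',\emp]/\rho$
lies in the first $w-1$ columns, and by dominance so does $\nu/\rho$. If
$\nu^j\neq\emp$ for some $j\geq1$, then $\nu$ contains the hook added to $\rho$
by moving a bead to level $b_j$ on runner $j$. At least $b_j-b_0\geq w-1$ gaps
of $\rho$ precede position $pb_j$, so the corner of this hook lies beyond column
$w-1$, a contradiction. Hence $\nu=[\sigma,\emp]$ for some $\sigma$.

Thus $[\alpha',\emp]\mapsto\nu$ is an injective map from a finite partially
ordered set to itself which sends each element to a smaller or equal one. Such a
map is the identity, so $S^{[\alpha',\emp]}$ has socle $D^{[\emp,\alpha]}$. The
image of a non-zero homomorphism $U\to S^{[\alpha',\emp]}$ therefore has head
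$D^{[\emp,\tau]}$ and socle $D^{[\emp,\alpha]}$. Applying Theorem~\ref{reg} to
$S^{[\alpha',\emp]}$ and to $U$ gives
$[\emp,\tau]\unrhd[\emp,\alpha]\unrhd[\emp,\tau]$, so $\alpha=\tau$.
\end{proof}

\begin{theorem}\label{cores}
Theorem~\ref{main} remains true if the hypothesis $w\le p$ is weakened to the
hypothesis that $\tau$ is a $p$-core. In particular, for every odd prime $p$ and
every $k\geq1$ there is a homomorphism space of dimension exactly $k$ between
two Specht modules.
\end{theorem}

\begin{proof}
Both \eqref{head} and \eqref{zero} hold, so the proof of Theorem~\ref{main}
applies unchanged. For the last statement take the $p$-core
$\tau=(k(p-1),\dots,2(p-1),p-1)$.
\end{proof}

As in \cite{Dodge}, these results pass to the Schur algebra $S_n=S_F(n,n)$. Let
$\Delta(\lambda)$ be its Weyl module of highest weight $\lambda$. For odd $p$, a
theorem of Carter and Lusztig \cite[3.7]{CL} states that
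\[
 \Hom_{S_n}(\Delta(\mu),\Delta(\lambda))\cong\Hom_{F\Sigma_n}(S^\lambda,S^\mu)
\]
for all $\lambda,\mu\vdash n$. With the labelling by highest weights the two
partitions change places here, so they appear below in the opposite order to
that printed in \cite{Dodge}.

\begin{theorem}
Let $\gamma$ and $\epsilon$ be as in Theorem~\ref{main} or Theorem~\ref{cores}.
Then
\[
 \dim\Hom_{S_n}(\Delta(\epsilon),\Delta(\gamma))=k.
\]
\end{theorem}

Our lower bound depends on the surjection $U\to V$, which we have established
only for $p$-cores. This leaves a question.

\begin{problem}
Is $\dim\Hom_{F\Sigma_n}(S^\gamma,S^\epsilon)$ equal to the number of removable
nodes of $\tau$ for every partition $\tau$ and every odd prime $p$?
\end{problem}

\end{document}
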